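\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\M{{\bf M}}
\newcommand\supp{\operatorname{supp}}
\newcommand\pf{\noindent{\bf Proof} }
\newcommand\epf{\hfill$\Box$\medskip}

\begin{document}
\title{Gaussian Cubature and Tight Frames on Generic Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a generic metric in any conformal class on a closed manifold of dimension $n\geq2$, we show that the least
number of nodes in a positive cubature formula for the first $D$ Laplace eigenfunctions is never below
$\lceil D/(n+1)\rceil$, and is exactly this number for all $D$ in arbitrarily long ranges. For a dense set of
metrics the count is beaten infinitely often, by a factor given by the densest lattice sphere packing. We also show
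that, generically, tight band-limited needlet frames need quadratically many elements.
\end{abstract}

\section{Introduction}

Geller and Mayeli \cite{gm2,gm3} constructed nearly tight frames on compact Riemannian manifolds, and used them to
characterize the Besov spaces. On spheres and other homogeneous manifolds there are exactly tight frames of the same
form, and they come from exact cubature formulas \cite{npw,gp}. This article asks what exactness costs on a manifold
without symmetry: how many points does it take to integrate the first $D$ eigenfunctions, and how many to make the
frame tight?

We first recall the frames. Let $(\M,g)$ be smooth, compact, connected and without boundary, of dimension $n\geq2$,
with volume measure $\mu$. Let $0=\tau_0<\tau_1\leq\tau_2\leq\cdots$ be the eigenvalues of the Laplace--Beltrami
operator $\Delta$, and let $\varphi_0,\varphi_1,\ldots$ be real orthonormal eigenfunctions. Fix $a>1$ and a function
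$f$, and let $K_t$ be the kernel of $f(t^2\Delta)$. For each $j\in\ZZ$ one chooses points $x_{j,k}$ and weights
$w_{j,k}>0$, and sets
\begin{equation}\label{frame}
\phi_{j,k}=w_{j,k}^{1/2}\,\overline{K_{a^j}}(x_{j,k},\cdot),\qquad 1\leq k\leq N_j .
\end{equation}
With $N_j=O(a^{-jn})$ as $j\to-\infty$, these functions can be made into a nearly tight frame for $L^2_0(\M)$, the
space of square integrable functions of mean zero. If $\sum_j|f(a^{2j}s)|^2=1$ for $s>0$, the frame is tight as soon
as the points and weights of level $j$ integrate every function $|f(a^{2j}\Delta)F|^2$ exactly.

This leads to the basic problem of exact cubature. If $\tau_{D-1}<\tau_D$, let $N_g(D)$ be the least $N$ for which
there are points $x_i$ and weights $w_i>0$ with
\begin{equation}\label{cub}
\sum_{i=1}^N w_i\varphi_\alpha(x_i)=\int_\M\varphi_\alpha\,d\mu,\qquad 0\leq\alpha<D .
\end{equation}
Tchakaloff's theorem \cite{tch} gives $N_g(D)\leq D$. Since each node carries $n+1$ parameters, one expects instead
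that
\begin{equation}\label{count}
N_g(D)=\Big\lceil\frac{D}{n+1}\Big\rceil .
\end{equation}
For polynomials on an interval, the corresponding statement is the theorem of Gauss. In higher dimensions, counting
parameters gives no existence proof, since (\ref{cub}) is a real nonlinear system with one particular right side and
with sign constraints. Steinerberger \cite{st} proved that $D\leq c_nN_g(D)+o(N_g(D))$, with $c_2=4$ and with $c_n$
growing exponentially in $n$. He asked whether the best constant is $n+1$.

Our results are Theorems \ref{main1}, \ref{main2} and \ref{main3}, whose statements do not depend on the intervening
sections. Let ${\cal G}$ be any conformal class of metrics on $\M$, with the $C^\infty$ topology. It is a separable,
completely metrizable space, and ``generic'' refers to a residual subset of it. Let $\delta_n$ be the greatest
density of a lattice packing of balls in $\RR^n$. We prove the following.
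\begin{itemize}
\item For generic $g$ we have $N_g(D)\geq\lceil D/(n+1)\rceil$ for every $D$. Moreover, for every $k$, the equality
(\ref{count}) holds throughout infinitely many ranges $D_0\leq D\leq D_0^k$. In particular
$\limsup D/N_g(D)=n+1$, so the answer to Steinerberger's question is generically yes, in every dimension.
\item For a dense set of $g$ we have $\limsup D/N_g(D)\geq2^n\delta_n>n+1$. So on no manifold is the answer yes for
all metrics.
\item For generic $g$, if $f$ is continuous with compact support in $(0,\infty)$, a tight frame of the form
(\ref{frame}) needs on the order of $a^{-2jn}$ elements near level $j$. This order is sharp, and it is the square of
the number needed for a nearly tight frame.
\end{itemize}
We do not prove (\ref{count}) for all large $D$, and the theorems say nothing about an individual metric such as that
of the round sphere. The last result does not cover filters of unbounded support, such as $f(s)=se^{-s}$.

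The lower bounds are transversality arguments. Most of the work goes into the existence of the formulas, where there
are three difficulties.

\medskip\noindent
1. We need an approximate solution of (\ref{cub}) with fewer than $D/(n+1)$ nodes. Lattices, joined by a partition of
unity, give one with about $D/(2^n\delta_n)$ nodes (Lemma \ref{lattice}). The Minkowski--Hlawka bound for $\delta_n$
is too weak for our purpose, but Ball's theorem \cite{ball} suffices:
\begin{equation}\label{ball}
2^n\delta_n\geq2(n-1)\zeta(n)>n+1\qquad(n\geq2).
\end{equation}

\noindent
2. The equations (\ref{cub}) may be very degenerate at such a configuration, so we cannot expect to remove the error
by moving the nodes. We move the metric. A conformal factor which oscillates far faster than the eigenfunctions
changes their values at a node by a combination of their derivatives there. This gives us enough parameters, with
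polynomial bounds (Proposition \ref{exact}).

\medskip\noindent
3. The resulting formulas need not survive further perturbation. To make them stable we must also prescribe the
gradients of the eigenfunctions at the nodes, without losing exactness. This requires a second variation
(Proposition \ref{jets}).

\subsection{Historical Comments}

On the two-sphere the parameter count goes back to McLaren \cite{mcl}, and the computations of Ahrens and Beylkin
\cite{ab} agree closely with it. On general manifolds, lower bounds of order $D$ are proved in \cite{st,bgg}. Formulas
with equal weights and $O(D)$ nodes were found on spheres by Bondarenko, Radchenko and Viazovska \cite{brv}, and on
manifolds by Gariboldi and Gigante \cite{gg}. These results determine the order of growth of $N_g(D)$, but not the
constant.

The connection between lattice sampling and sphere packing is classical; see Petersen and Middleton \cite{pm}. On a
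flat torus it gives exact formulas which beat (\ref{count}). Theorem \ref{main2} shows that neither flatness nor
symmetry is needed for this. By Klartag's theorem \cite{kl}, $2^n\delta_n\geq cn^2$, so the gain is large in high
dimensions.

The tight frames of Narcowich, Petrushev and Ward \cite{npw} and of Geller and Pesenson \cite{gp} rely on the fact
that, on homogeneous spaces, products of band-limited functions are band-limited. Without this property one has worked
with nearly tight frames \cite{gm2,gm3,wz}, or with dual pairs of frames \cite{ckp}. Theorem \ref{main3} shows that,
for band-limited frames of the form (\ref{frame}), some such concession is unavoidable.

The use of transversality for eigenfunctions is due to Uhlenbeck \cite{uhl}, and its use to make a spectral
configuration stable goes back to Arnold and Colin de Verdi\`ere \cite{cdv}. Greilhuber and Kepplinger \cite{gk} showed
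that transversality for multiple eigenvalues fails only in infinite codimension, even within a conformal class.
Proposition \ref{jets} is a statement of the same kind. F\"urst, Hekkelman and Leimbach \cite{fhl} prove that products
of eigenfunctions are generically linearly independent. This rules out the product property, but does not by itself
bound the number of nodes from below.

\section{Oscillating Conformal Factors}

We begin with some standard facts. A function is {\em flat} at a point if it vanishes there to infinite order. A dot
denotes the derivative at $t=0$ along the metrics $e^{2t\sigma}g$. It is linear in $\sigma$, and we extend it to
complex $\sigma$ by linearity. A map defined on an open subset of ${\cal G}$ is called smooth if it is continuous and
is smooth on finite-dimensional families.
\begin{itemize}
\item The Laplacian of $e^{2\sigma}g$ is $e^{-2\sigma}(\Delta-(n-2)\langle\nabla\sigma,\nabla\,\cdot\rangle)$. Thus
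$\dot\Delta=-L_\sigma$, where
\[ L_\sigma\psi=2\sigma\Delta\psi+(n-2)\langle\nabla\sigma,\nabla\psi\rangle . \]
\item Let $E$ be a finite sum of eigenspaces with positive eigenvalues, with projection $\Pi$ and an orthonormal basis
of eigenfunctions $\varphi_\alpha$. For $g'$ near $g$, a contour integral of the resolvent continues $\Pi$ to a smooth
family of spectral projections $\Pi_{g'}$. If $G$ is the Gram matrix of the $\Pi_{g'}\varphi_\alpha$ in the metric
$g'$, the functions $\varphi_\alpha(g')=\sum_\beta(G^{-1/2})_{\alpha\beta}\Pi_{g'}\varphi_\beta$ are an orthonormal
basis of the range of $\Pi_{g'}$. We always continue the basis in this way. Then
\begin{equation}\label{firstvar}
\dot\Pi\varphi_\alpha=(\Delta-\tau_\alpha)^{-1}(I-\Pi)L_\sigma\varphi_\alpha,\qquad
\dot\varphi_\alpha=\dot\Pi\varphi_\alpha-\frac n2\,\Pi(\sigma\varphi_\alpha).
\end{equation}
\item (Unique continuation.) Let ${\cal W}$ be a finite-dimensional $\Delta$-invariant space of smooth functions on a
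connected open set. If an element of ${\cal W}$ is flat at a point, it is zero. Indeed, the elements flat at that
point form an invariant subspace, and by Aronszajn's theorem \cite{ar} this subspace contains no eigenfunction.
\end{itemize}

On $\RR^n$ we write $|\partial|^2=\sum_j\partial_j^2$.

\begin{lemma}\label{poly}
Suppose $c_0>0$ and $c_j\geq0$ for $j\geq1$. If $P$ is a homogeneous polynomial of degree $m$, and
\[ \sum_{2j\leq m}c_j(\omega\cdot\partial)^{m-2j}|\partial|^{2j}P=0 \]
for all unit vectors $\omega$, then $P=0$.
\end{lemma}
\pf If $Q$ is homogeneous of degree $k$, then $(\omega\cdot\partial)^kQ=k!\,Q(\omega)$. So the homogeneous polynomial
$\sum_jc_j(m-2j)!\,|y|^{2j}|\partial|^{2j}P$ vanishes on the unit sphere, and hence identically. For the inner product
$(P,Q)=[\overline Q(\partial)P](0)$, multiplication by $|y|^2$ is the adjoint of $|\partial|^2$. Pairing with $P$, we
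obtain $\sum_jc_j(m-2j)!\,\||\partial|^{2j}P\|^2=0$. \epf

Now let $\chi$ be smooth, and let $S$ be smooth and real, with $dS\neq0$ near $\supp\chi$. For $0<\rho<1$ put
\begin{equation}\label{sigma}
\sigma=\chi e^{iS/\rho}.
\end{equation}
We solve the equation $\Delta T-T\Delta=L_\sigma$ approximately, by the WKB method. If
$Yb=2\langle\nabla S,\nabla b\rangle-(\Delta S)b$, then
\[ \Delta(e^{iS/\rho}b)=e^{iS/\rho}\big(\rho^{-2}|\nabla S|^2b-i\rho^{-1}Yb+\Delta b\big). \]
Define differential operators $B_k$ by
\begin{align*}
|\nabla S|^2B_1&=i(n-2)\chi\langle\nabla S,\nabla\,\cdot\rangle,\\
|\nabla S|^2B_2&=iYB_1+L_\chi,\\
|\nabla S|^2B_k&=iYB_{k-1}-[\Delta,B_{k-2}]\qquad(k\geq3).
\end{align*}
For an integer $K>n+1$, set
\[ T=e^{iS/\rho}\sum_{k=1}^K\rho^kB_k . \]
Collecting powers of $\rho$, we find that
\begin{equation}\label{comm}
\Delta T-T\Delta=L_\sigma+R,\qquad
R=e^{iS/\rho}\rho^{K-1}\big([\Delta,B_{K-1}]-iYB_K+\rho[\Delta,B_K]\big).
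\end{equation}
By induction, $B_k$ has order at most $k$, annihilates the constants, and has coefficients supported in $\supp\chi$.

We say that $\sigma$ is {\em centered at $x$, with direction $\omega$}, if $\chi=1$ near $x$ and $S=\omega\cdot y$,
where $y$ are normal coordinates at $x$ and $|\omega|=1$. The commutator $[\Delta,B_{k-2}]$ has order at most $k-1$.
So in this case the part of $B_k$ of order $k$ at $x$ is $b_k(\partial)$, where
\begin{equation}\label{symb}
\begin{gathered}
b_1(\partial)=i(n-2)\,\omega\cdot\partial,\qquad
b_2(\partial)=-2\big((n-2)(\omega\cdot\partial)^2+|\partial|^2\big),\\
b_k(\partial)=(2i\,\omega\cdot\partial)^{k-2}\,b_2(\partial)\quad(k\geq2).
\end{gathered}
\end{equation}
The value $B_k\psi(x)$ does not depend on $\chi$, and we denote it by $B_k^\omega\psi(x)$.

\begin{lemma}\label{detect}
For each $r\geq0$ there are a finite set $\Omega_r$ of unit vectors and a constant $C$ such that, for all $x\in\M$ and
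all $\psi$ smooth near $x$,
\[ \sum_{j\leq r}|\nabla^j\Delta\psi(x)|\leq C\max\{|B_k^\omega\psi(x)|:\ \omega\in\Omega_r,\ 1\leq k\leq r+2\}. \]
\end{lemma}
\pf Suppose first that $n\geq3$. By (\ref{symb}) and Lemma \ref{poly}, the operators $b_k(\partial)$ for finitely many
$\omega$ span the homogeneous constant coefficient operators of order $k$. So each derivative of $\psi$ of order
$k\geq1$ at $x$ is a combination of the $B_k^\omega\psi(x)$ and of derivatives of orders $1,\ldots,k-1$. The
coefficients are bounded uniformly in $x$, by compactness. Induction on $k$ bounds all derivatives of orders
$1,\ldots,r+2$, and the lemma follows.

If $n=2$, then $B_1=0$ and $L_\chi=2\chi\Delta$. The recursion gives $B_k=B_k'\Delta$ for $k\geq2$, where $B_k'$ has
order $k-2$ and principal part $2(2i\,\omega\cdot\partial)^{k-2}$ at $x$. We apply the same induction to the operators
$B_k'$ and the function $\Delta\psi$. \epf

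\begin{lemma}\label{approx}
Let $E$ be as above and $\sigma$ as in $(\ref{sigma})$. Then
\begin{equation}\label{approxeq}
\|\dot\Pi\varphi_\alpha-T\varphi_\alpha\|_{H^{n+2}}+\|\dot\varphi_\alpha-T\varphi_\alpha\|_{H^{n+2}}
\leq C\rho^{K-n-1},
\end{equation}
with $C$ independent of $\rho$.

Suppose in addition that $A\geq1$, that $L$ is large, and that the eigenvalues belonging to $E$ are at most $L^2$ and
at distance at least $L^{-A}$ from all other eigenvalues. Suppose $\sigma$ is centered at a point, with
$\chi=\chi_0(L^Ay)$ for a fixed $\chi_0$ supported in $\{|y|\leq1/2\}$. Then we may take $C=L^{C'}$, where $C'$ depends
only on $n$, $A$ and $K$.
\end{lemma}
\pf By (\ref{comm}), $L_\sigma\varphi_\alpha=(\Delta-\tau_\alpha)T\varphi_\alpha-R\varphi_\alpha$. So (\ref{firstvar})
gives
\[ \dot\Pi\varphi_\alpha-T\varphi_\alpha=-\Pi T\varphi_\alpha-(\Delta-\tau_\alpha)^{-1}(I-\Pi)R\varphi_\alpha . \]
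Here $\|R\varphi_\alpha\|_{H^n}\leq C\rho^{K-1-n}$, and $(\Delta-\tau_\alpha)^{-1}(I-\Pi)$ is bounded from $H^n$ to
$H^{n+2}$. The coefficients of $\Pi T\varphi_\alpha$ and of $\Pi(\sigma\varphi_\alpha)$ are integrals of $e^{iS/\rho}$
against functions bounded in $C^\infty$. After $K$ integrations by parts they are $O(\rho^K)$. This proves
(\ref{approxeq}).

Under the additional hypotheses, the operator norm just used is $O(L^{A+2})$, and $\dim E=O(L^n)$. Only boundedly many
derivatives of $\chi$ and of the eigenfunctions have been used, and each is bounded by a power of $L$. \epf

Note that $H^{n+2}\subseteq C^1$.

\begin{lemma}\label{values}
Suppose $\tau_1,\ldots,\tau_p$ are simple, and $x_1,\ldots,x_N$ are distinct. Continue each $\varphi_\alpha$ as a
normalized eigenfunction. Then $\sigma\mapsto(\dot\varphi_\alpha(x_i))$ maps onto the space of $N\times p$ matrices.
\end{lemma}
\pf Suppose $\sum_{i,\alpha}c_{i\alpha}\dot\varphi_\alpha(x_i)=0$ for all $\sigma$, and put
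$\psi_i=\sum_\alpha c_{i\alpha}\varphi_\alpha$. Take $\sigma$ centered at $x_i$ and vanishing near the other points.
Lemma \ref{approx}, applied to each eigenspace, gives $\sum_{k\leq K}\rho^kB_k^\omega\psi_i(x_i)=O(\rho^{K-n-1})$.
Since $K$ is arbitrary, all the $B_k^\omega\psi_i(x_i)$ vanish. By Lemma \ref{detect}, $\Delta\psi_i$ is flat at
$x_i$. Hence $\Delta\psi_i=0$, and all the $c_{i\alpha}$ are zero. \epf

\section{Exact Rules from Lattices}

Let $E(g,\lambda)$ be the span of the eigenfunctions with eigenvalue in $(0,\lambda^2)$, and let $\Pi_{g,\lambda}$ be
its projection. If $v_n$ is the volume of the unit ball, Weyl's law states that
\[ \dim E(g,\lambda)\sim(2\pi)^{-n}v_n\,\mu(\M)\lambda^n . \]
A {\em rule} is a nonzero measure $\nu=\sum w_i\delta_{x_i}$ with finitely many nodes and with positive weights. It is
{\em exact} on $E(g,\lambda)$ if it annihilates that space. In that case a multiple of $\nu$ satisfies (\ref{cub})
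with $D=1+\dim E(g,\lambda)$.

\begin{lemma}\label{lattice}
Fix $g$, and fix $\theta>(2^n\delta_n)^{-1}$. Then there are positive constants $r,c,C,C_k$ with the following
property. Suppose $\lambda$ is large, $Z\subseteq\M$ is finite, $\delta>0$, and
$C\lambda^n(\#Z+\lambda^n)\delta^n<1$. Then there is a rule $\nu$ such that:
\begin{itemize}
\item[$(i)$] $\nu$ has mass at most $C$, and has at most $\theta\dim E(g,\lambda)$ nodes;
\item[$(ii)$] $|\nu(\psi)|\leq C_k\lambda^{-k}\|\psi\|_2$ for all $k$ and all $\psi\in E(g,\lambda)$;
\item[$(iii)$] for each $\psi\in E(g,\lambda)$ there is a node $x$, of weight at least $c\lambda^{-n}$, with
$\sum_{j\leq r}|\nabla^j\psi(x)|\geq c\|\psi\|_2$;
\item[$(iv)$] the nodes are at distance at least $\delta$ from each other and from $Z$.
\end{itemize}
\end{lemma}
\pf Let $0<\epsilon<1/6$. Cut $\M$ into finitely many small closed cells which overlap in null sets, and enlarge each
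slightly. In this way we obtain a partition of unity $\{\chi_\kappa\}$, with $\chi_\kappa\geq0$, whose supports have
total volume at most $(1+\epsilon)\mu(\M)$. We may assume that each support lies in a chart where
$(1-\epsilon)|\xi|\leq|\xi|_g\leq(1+\epsilon)|\xi|$ for all covectors $\xi$. In that chart write
$d\mu=J_\kappa\,dy$.

Let $\Gamma$ be a densest packing lattice, scaled so that its shortest vectors have length $1+3\epsilon$. Its
covolume is $|\Gamma|=(1+3\epsilon)^nv_n/(2^n\delta_n)$. Let $\Lambda=\{y:\ y\cdot\Gamma\subseteq2\pi\ZZ\}$, so that
$|\Lambda|=(2\pi)^n/|\Gamma|$. For shifts $z_\kappa$ to be chosen later, put
\[ \nu=\lambda^{-n}|\Lambda|\sum_\kappa\ \sum_{x\in z_\kappa+\lambda^{-1}\Lambda}\chi_\kappa(x)J_\kappa(x)\,\delta_x . \]
The mass is bounded. The number of nodes is at most
$((1+\epsilon)^{n+1}+o(1))\mu(\M)\lambda^n/|\Lambda|$, uniformly in the shifts. So (i) follows from Weyl's law, if
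$\epsilon$ is small.

Next we claim that, if $h$ is smooth and compactly supported in one of the charts, then
\begin{equation}\label{decay}
\Big|\int h\psi e^{-iy\cdot\xi}\,d\mu\Big|\leq C_k|\xi|^{-k}\|\psi\|_2\qquad
\mbox{for }\psi\in E(g,\lambda),\ |\xi|\geq(1+3\epsilon)\lambda .
\end{equation}
Since $\dim E(g,\lambda)=O(\lambda^n)$, we may assume that $\Delta\psi=\tau\psi$ with $\tau<\lambda^2$. Then
$|\xi|_g^2-\tau\geq c|\xi|^2$, and
\[ he^{-iy\cdot\xi}=(\Delta-\tau)\Big(\frac{he^{-iy\cdot\xi}}{|\xi|_g^2-\tau}\Big)+|\xi|^{-1}h_1e^{-iy\cdot\xi}, \]
where $h_1$ is supported in $\supp h$ and bounded in $C^\infty$, uniformly in $\xi$ and $\tau$. The first term is
orthogonal to $\psi$. Iterating, we obtain (\ref{decay}). By Poisson summation,
\[ \nu(\psi)=\sum_\kappa\sum_{\xi\in\lambda\Gamma}e^{iz_\kappa\cdot\xi}\int\chi_\kappa\psi e^{-iy\cdot\xi}\,d\mu . \]
The terms with $\xi=0$ add up to $\int\psi\,d\mu=0$, and (\ref{decay}) applies to the others. This gives (ii).

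For (iii), suppose $|\psi|$ attains its maximum $m$ at $x_0$. Choose $\kappa$ with $\chi_\kappa(x_0)$ largest. If
$R_0$ is the covering radius of $\Lambda$, there is a node $x$ in this chart with $|x-x_0|\leq R_0/\lambda$, and its
weight is at least $c\lambda^{-n}$. Fix a cutoff $0\leq h\leq1$ which equals $1$ near $\supp\chi_\kappa$. By
(\ref{decay}), $h\psi$ is the sum of a function with Fourier support in $\{|\xi|\leq2\lambda\}$ and a function whose
$C^{r+1}$ norm is $O(m/\lambda)$. By Bernstein's inequality, the directional derivatives of $h\psi$ of order $r+1$ are
at most $3m(2\lambda)^{r+1}$, once $\lambda$ is large. Choose $r$ with $3(2R_0)^{r+1}/(r+1)!\leq1/2$. Then the Taylor
polynomial of $\psi$ of degree $r$ at $x$ has modulus at least $m/2$ at $x_0$, and (iii) follows.

Finally, choose the $z_\kappa$ one at a time. The shifts which put a node within $\delta$ of a given point make up a
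fraction $O(\lambda^n\delta^n)$ of a period cell. There are $\#Z+O(\lambda^n)$ points to avoid, so a suitable shift
exists. Nodes from the same chart are at distance at least $c/\lambda\geq\delta$. This gives (iv). \epf

We now show that many such rules can be made exact at once.

\begin{proposition}\label{exact}
Fix $g\in{\cal G}$, $A\geq1$ and $r$. Suppose that, for an unbounded set of numbers $L$, we are given at most $L^A$
rules $\nu_l$ and numbers $\sqrt{\tau_1}<\lambda_l\leq L$. Put $E_l=E(g,\lambda_l)$, and assume that:
\begin{itemize}
\item[$(a)$] each $\nu_l$ has mass at most $L^A$, and any two nodes, of the same rule or of different rules, are at
distance at least $L^{-A}$;
\item[$(b)$] each $\lambda_l^2$ is at distance at least $L^{-A}$ from the spectrum;
\item[$(c)$] for each $\psi\in E_l$ there is a node $x$ of $\nu_l$, of weight at least $L^{-A}$, with
$\sum_{j\leq r}|\nabla^j\psi(x)|\geq L^{-A}\|\psi\|_2$;
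\item[$(d)$] $|\nu_l(\psi)|\leq C_kL^{-k}\|\psi\|_2$ for all $k$ and all $\psi\in E_l$, with $C_k$ independent of $l$
and $L$.
\end{itemize}
Then there are metrics $g_L\in{\cal G}$, converging to $g$ as $L\to\infty$, with the following properties for large
$L$. No $\lambda_l^2$ is an eigenvalue of $g_L$, we have $\dim E(g_L,\lambda_l)=\dim E_l$, and each $\nu_l$ is exact on
$E(g_L,\lambda_l)$. Moreover, near $g_L$, the metrics with these properties form the zero set of a smooth map $\Psi$
into a Euclidean space, whose differential is surjective.
\end{proposition}
\pf In this proof $C$ denotes a constant independent of $L$, not always the same one. Define
\[ \Psi(g')=\big(\nu_l\circ\Pi_{g',\lambda_l}|_{E_l}\big)_l\in\bigoplus_lE_l^* . \]
We first bound the adjoint of its differential from below. Put $K=r+n+4$. Suppose $\psi_l\in E_l$ and
$\sum\|\psi_l\|_2^2=1$, and choose $l_0$ with $\|\psi_{l_0}\|_2\geq L^{-A}$. Apply (c) to $\Delta\psi_{l_0}$, and then
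use Lemma \ref{detect}. We obtain a node $x$ of $\nu_{l_0}$, of weight $w$, a direction $\omega\in\Omega_r$, and an
integer $k_0\leq r+2$, with
\begin{equation}\label{big}
w\,|B_{k_0}^\omega\psi_{l_0}(x)|\geq L^{-C}.
\end{equation}
Take $\sigma$ centered at $x$, with direction $\omega$ and with $\chi=\chi_0(L^Ay)$. By (a), its support contains no
other node of any rule. Hence, by Lemma \ref{approx},
\begin{equation}\label{pair}
\sum_l\nu_l(\dot\Pi_{g,\lambda_l}\psi_l)=w\sum_{k=1}^K\rho^kB_k^\omega\psi_{l_0}(x)+O(L^C\rho^{r+3}).
\end{equation}
Let $\rho$ run through $\rho_0,2\rho_0,\ldots,K\rho_0$. On inverting a fixed Vandermonde matrix, we see from
(\ref{big}) that the first term on the right has modulus at least $L^{-C}\rho_0^{r+2}$ for one of these values. None of
the constants so far depends on $\rho_0$. We now fix $\rho_0=L^{-C_0}$, with $C_0$ so large that the error term is at
most half of this. Then the left side of (\ref{pair}) has modulus at least $L^{-C}$.

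Let $\sigma_1,\ldots,\sigma_m$ be the real and imaginary parts of all these functions $\sigma$, as $x$ runs through the
nodes, $\omega$ through $\Omega_r$, and $\rho$ through its $K$ values. Then $m\leq L^C$, and for each $s$ the norms
$\|\sigma_j\|_{C^s}$ are bounded by a power of $L$. For $t\in\RR^m$ put $g(t)=\exp(2\sum t_j\sigma_j)g$, and write
$\Psi(t)$ for $\Psi(g(t))$. We have shown that the adjoint of $\Psi'(0)$ is bounded below by $L^{-C}$. So $\Psi'(0)$
has a right inverse $P$ with $\|P\|\leq L^C$.

Next we bound the second derivatives. Consider the circle which has the interval $[\tau_1/2,\lambda_l^2]$ as a
diameter. By (b), on this circle the resolvent of $\Delta$ has norm at most $L^C$ from $H^n$ to $H^{n+2}$. The operator
$\Delta_{g(t)}$ extends holomorphically to complex $t$, and for $|t|\leq L^{-C}$ it differs from $\Delta$ by at most
$L^C|t|$, as a map from $H^{n+2}$ to $H^n$. By the Neumann series, the Riesz projections for these circles, and hence
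$\Psi$, are holomorphic and bounded by $L^C$ on a complex ball of radius $L^{-C}$. For real $t$ in this ball no
eigenvalue meets the circles, so the dimensions do not change. Cauchy's estimates give $\|\Psi''\|\leq L^C$ on the ball
of half the radius.

Consequently $v\mapsto v-\Psi(Pv)$ has derivative of norm at most $1/2$ on a ball $|v|\leq L^{-C}$. By (d),
$|\Psi(0)|=O(L^{-k})$ for every $k$. So for large $L$ this map has a fixed point $v$, with $|v|\leq2|\Psi(0)|$. Put
$g_L=g(Pv)$. Then $\Psi(g_L)=0$, and the differential of $\Psi$ is surjective at $g_L$, hence near it. Since
$|Pv|=O(L^{-k})$ for every $k$, we have $g_L\to g$ in $C^\infty$. For the same reason $\Pi_{g',\lambda_l}$ maps $E_l$
isomorphically onto $E(g',\lambda_l)$ when $g'$ is near $g_L$. So for such $g'$, the equation $\Psi(g')=0$ says
precisely that all the rules are exact. \epf

\section{Prescribing Gradients}

If $\varphi_1,\ldots,\varphi_p$ is an orthonormal basis of $E(g,\lambda)$, let
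$H_{\alpha\beta}=\int\langle\nabla\varphi_\alpha,\nabla\varphi_\beta\rangle\,d\mu$ be the matrix of $\Delta$ in that
basis. We would like to vary $H$, and the values and differentials of the $\varphi_\alpha$ at the nodes, independently
of one another. It is not enough to know that this can be done for generic metrics, since we must remain in the zero
set of $\Psi$.

\begin{proposition}\label{jets}
Let $X\subseteq\M$ be finite. Let ${\cal U}\subseteq{\cal G}$ be an open set on which $\lambda^2$ is not an
eigenvalue, and on which $p=\dim E(g,\lambda)$ is constant. Suppose $\Psi:{\cal U}\to\RR^m$ is smooth, with surjective
differential, and that ${\cal S}=\Psi^{-1}(0)$ is nonempty. $($We allow $m=0.)$ Then there is a metric $g\in{\cal S}$ at
which the map
\begin{equation}\label{jetmap}
\sigma\mapsto\Big(\big(\dot\varphi_\alpha(x),d\dot\varphi_\alpha(x)\big)_{1\leq\alpha\leq p,\ x\in X},\ \dot H\Big)
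\end{equation}
is surjective. Here $\dot H$ takes its values in the symmetric $p\times p$ matrices.
\end{proposition}
\pf Fix a nonempty open set $U$ whose closure does not meet $X$. We divide the proof into four steps.

\medskip\noindent{\em Step 1: the adjoint map.} A linear functional on the target of (\ref{jetmap}) is given by a pair
$(c,s)$. Here $c=(c_\alpha)$ is a $p$-tuple of distributions of order at most one supported in $X$, and $s$ is a
symmetric matrix. Identify functions with distributions by means of $\mu$. Let $v_1,\ldots,v_p$ be the distributions
orthogonal to $E=E(g,\lambda)$ which solve
\begin{equation}\label{green}
\Delta v_\alpha-\sum_\beta H_{\alpha\beta}v_\beta=c_\alpha-\sum_\beta c_\alpha(\varphi_\beta)\varphi_\beta .
\end{equation}
In a basis of eigenfunctions this says that $v_\alpha=(\Delta-\tau_\alpha)^{-1}(I-\Pi)c_\alpha$. So the $v_\alpha$
exist and are unique. They are smooth away from $X$, and they depend smoothly on the metric. Put
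$u_\alpha=v_\alpha+\sum_\beta s_{\alpha\beta}\varphi_\beta$, and define
\[ Q(u,\varphi)=\frac n2(u\Delta\varphi+\varphi\Delta u)-(n-2)\langle\nabla u,\nabla\varphi\rangle,\qquad
F_g(c,s)=\sum_\alpha Q(u_\alpha,\varphi_\alpha)\Big|_U . \]
We claim that, for $\sigma\in C_c^\infty(U)$,
\begin{equation}\label{adj}
\sum_\alpha c_\alpha(\dot\varphi_\alpha)-\sum_{\alpha,\beta}s_{\alpha\beta}\dot H_{\alpha\beta}
=\int\sigma F_g(c,s)\,d\mu .
\end{equation}
To see this, work in a basis of eigenfunctions. By (\ref{firstvar}) and an integration by parts,
\begin{align*}
c_\alpha(\dot\varphi_\alpha)&=\int v_\alpha L_\sigma\varphi_\alpha\,d\mu-\frac n2\int\sigma\varphi_\alpha\,\Pi c_\alpha\,d\mu\\
&=\int\sigma\Big(n\tau_\alpha v_\alpha\varphi_\alpha-(n-2)\langle\nabla v_\alpha,\nabla\varphi_\alpha\rangle
-\frac n2\varphi_\alpha\,\Pi c_\alpha\Big)d\mu .
\end{align*}
This equals $\int\sigma Q(v_\alpha,\varphi_\alpha)\,d\mu$, since $\Delta v_\alpha=\tau_\alpha v_\alpha-\Pi c_\alpha$ on
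$U$. Also, the Dirichlet form of $e^{2\sigma}g$ carries the factor $e^{(n-2)\sigma}$, so (\ref{firstvar}) gives
\begin{equation}\label{hdot}
\dot H_{\alpha\beta}=-\int\sigma Q(\varphi_\alpha,\varphi_\beta)\,d\mu .
\end{equation}
This proves (\ref{adj}).

It therefore suffices to find $g\in{\cal S}$ for which the linear map $F_g$ is injective. The dimension of $\ker F_g$
does not depend on the choice of orthonormal basis. Choose $g\in{\cal S}$ for which this dimension is least. Take a
basis of eigenfunctions at $g$, and fix $(c,s)\in\ker F_g$. We must show that $(c,s)=0$.

\medskip\noindent{\em Step 2: a consequence of minimality.} Let $\dot F_\sigma$ be the derivative of $F_g(c,s)$ in the
direction $\sigma$, with $(c,s)$ held fixed. We claim that all the $\dot F_\sigma$ lie in one finite-dimensional
subspace of $L^2(U)$.

Choose $\sigma_1,\ldots,\sigma_m$ on whose span the differential of $\Psi$ is invertible. Given a real $\sigma$, the
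implicit function theorem provides a smooth curve $g_t$ in ${\cal S}$, starting at $g$, with direction
$\sigma+\sum t_j\sigma_j$ for some numbers $t_j$. For small $t$, the rank of $F_{g_t}$ is at least that of $F_g$ by
continuity, and at most that of $F_g$ by minimality. So $(c,s)$ extends to a smooth family in $\ker F_{g_t}$.
Differentiating, we find that $\dot F_\sigma+\sum t_j\dot F_{\sigma_j}$ lies in the range of $F_g$. This proves the
claim, which extends to complex $\sigma$ by linearity.

\medskip\noindent{\em Step 3: oscillating directions.} Take $\sigma$ as in (\ref{sigma}), supported in $U$, and write
$\epsilon=\rho^{K-n-1}$. We claim that each of the functions
$w=\varphi_\alpha,\,u_\alpha,\,\Delta\varphi_\alpha,\,\Delta u_\alpha$ satisfies
\begin{equation}\label{wdot}
\dot w=Tw+O(\epsilon)\quad\mbox{in }C^1(\overline U).
\end{equation}
For $\varphi_\alpha$ this is Lemma \ref{approx}. That lemma also gives $c_\alpha(\dot\varphi_\beta)=O(\epsilon)$,
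because $T\varphi_\beta$ vanishes near $X$. By (\ref{hdot}) and integration by parts, $\dot H=O(\epsilon)$. Now
differentiate (\ref{green}), noting that the metric does not change near $X$. We obtain
\[ (\Delta-\tau_\alpha)\dot v_\alpha=L_\sigma v_\alpha-T\Pi c_\alpha+\sum_\beta\dot H_{\alpha\beta}v_\beta
+O_{H^n}(\epsilon). \]
On the other hand, (\ref{comm}) gives
\[ (\Delta-\tau_\alpha)Tv_\alpha=L_\sigma v_\alpha-T\Pi c_\alpha+O_{H^n}(\epsilon). \]
The fixed distributions $(\Delta-\tau_\alpha)^{-1}v_\beta$ are smooth near $\overline U$. Subtracting the two
equations, we conclude that $(I-\Pi)(\dot v_\alpha-Tv_\alpha)=O(\epsilon)$ in $C^1(\overline U)$. Differentiating the
orthogonality relations, we also have
\[ \int\dot v_\alpha\varphi_\beta\,d\mu=-\int v_\alpha(T\varphi_\beta+n\sigma\varphi_\beta)\,d\mu+O(\epsilon). \]
So $\Pi\dot v_\alpha$ and $\Pi Tv_\alpha$ are both $O(\epsilon)$, by integration by parts. This proves (\ref{wdot}) for
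$v_\alpha$, and hence for $u_\alpha$. Finally, on $U$ the functions $\Delta\varphi_\alpha$ and $\Delta u_\alpha$ are
combinations of the $\varphi_\beta$ and $v_\beta$, with coefficients whose derivatives are $O(\epsilon)$. So
(\ref{wdot}) holds for them too.

Introduce the symmetric kernels
\[ V(y,z)=\sum_\alpha\big(\varphi_\alpha(y)u_\alpha(z)+u_\alpha(y)\varphi_\alpha(z)\big),\qquad
W=(\Delta_y+\Delta_z)V . \]
Then
\begin{equation}\label{fker}
2F_g(c,s)=\Big[\frac n2W-(n-2)\langle\nabla_y,\nabla_z\rangle V\Big]_{z=y}.
\end{equation}
The inner product of covectors has derivative $-2\sigma\langle\cdot,\cdot\rangle$. So, by (\ref{wdot}) and symmetry,
\begin{equation}\label{fdot}
2\dot F_\sigma=\Big[nT_zW-2(n-2)\langle\nabla_y,\nabla_z\rangle T_zV
+2(n-2)\sigma\langle\nabla_y,\nabla_z\rangle V\Big]_{z=y}+O(\epsilon).
\end{equation}
The bracket has the form $e^{iS/\rho}\sum_{k=0}^K\rho^kG_k$. Here the $G_k$ are smooth and independent of $\rho$, and
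$G_k$ is independent of $K$ once $K>k$.

{\em All the $G_k$ vanish.} Otherwise let $G_k$ be the first which does not, and take $K>k+n+1$. As $\rho\to0$, the
functions $2\rho^{-k}\dot F_\sigma$ tend weakly to $0$ in $L^2(U)$, while their norms tend to $\|G_k\|_2>0$. This
cannot happen in the finite-dimensional space of Step 2.

\medskip\noindent{\em Step 4: the kernels vanish.} We claim that
\begin{equation}\label{flat}
\Delta_zW(x,\cdot)\mbox{ is flat at }x,\mbox{ for every }x\in U.
\end{equation}
Suppose first that $n=2$. For $\sigma$ centered at $x$ we have $G_k(x)=2B_k^\omega[W(x,\cdot)](x)$. So (\ref{flat})
follows from Lemma \ref{detect}.

Now suppose that $n\geq3$. Put $h(y)=V(y,y)/2$ and $V'(y,z)=V(y,z)-h(y)-h(z)$. Then $V'$ is symmetric and vanishes on
the diagonal. If $V'$ vanishes to order at least four on the diagonal of $U\times U$, then (\ref{fker}) reduces to
$0=n\Delta h$. In that case
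\begin{equation}\label{wprime}
W=(\Delta_y+\Delta_z)V'\quad\mbox{on }U\times U.
\end{equation}
So (\ref{flat}) will follow if we show that $V'$ is flat at every point of this diagonal.

Suppose it is not. Let $q$ be its least order of vanishing there, attained at $(x,x)$. All derivatives of lower order
vanish along the diagonal. Hence, in normal coordinates at $x$, the Taylor term of degree $q$ has the form $P(z-y)$,
with $P\neq0$. By symmetry $q$ is even, and $q\geq2$. Up to an additive constant, which $T$ annihilates, the function
$\partial_{y_j}V(x,\cdot)$ vanishes to order $q-1$ at $x$, with leading term $-\partial_jP$. Take $\sigma$ centered at
$x$, with direction $\omega$.

If $q=2$, then (\ref{fdot}) and (\ref{symb}) give
\[ G_0(x)=-2(n-2)^2(\omega\cdot\partial)^2P-2(n-2)|\partial|^2P=(n-2)\,b_2(\partial)P . \]
If $q\geq4$, the last term in the bracket in (\ref{fdot}) is zero. By (\ref{wprime}), $W(x,\cdot)$ vanishes to order
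$q-2$ at $x$, with leading term $-2|\partial|^2P$. Also, if $\psi$ vanishes to order $q-1$ at $x$, with leading term
$P_1$, then the coefficient of $\rho^{q-2}$ in $\partial_j(T\psi)(x)$ is
\[ \big(i\omega_jb_{q-1}(\partial)+\partial_jb_{q-2}(\partial)\big)P_1
=b_{q-2}(\partial)\big(\partial_j-2\omega_j\,\omega\cdot\partial\big)P_1 . \]
Therefore
\begin{align*}
G_{q-2}(x)&=b_{q-2}(\partial)\Big(-2n|\partial|^2+2(n-2)\big(|\partial|^2-2(\omega\cdot\partial)^2\big)\Big)P\\
&=2\,b_{q-2}(\partial)\,b_2(\partial)P .
\end{align*}
This is a nonzero multiple of $(\omega\cdot\partial)^{q-4}\big((n-2)(\omega\cdot\partial)^2+|\partial|^2\big)^2P$. In
both cases the expression vanishes for every $\omega$, by Step 3. Lemma \ref{poly} then gives $P=0$, a contradiction.
This proves (\ref{flat}).

Let ${\cal W}$ be the span of the $u_\alpha$ and the $\varphi_\alpha$, restricted to the connected set
$\M\setminus X$. By (\ref{green}), $\Delta$ preserves ${\cal W}$, and its eigenvalues there are among the positive
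numbers $\tau_1,\ldots,\tau_p$. We have $V,W\in{\cal W}\otimes{\cal W}$. By (\ref{flat}) and unique continuation, first
in $z$ and then in $y$, we get $\Delta_zW=0$. The operator $\Delta_z(\Delta_y+\Delta_z)$ is invertible on
${\cal W}\otimes{\cal W}$, so $V=0$.

Reducing modulo $E$ in the second variable, we see that each $u_\alpha$ agrees on $\M\setminus X$ with an element of
$E$. Thus $v_\alpha$ is the sum of a smooth function and a distribution $d_\alpha$ supported in $X$. By (\ref{green}),
$(\Delta-\tau_\alpha)d_\alpha=c_\alpha$. If $d_\alpha\neq0$, the left side has order at least two, while the right side
has order at most one. Hence $c=0$, and so $v_\alpha=0$. Now
$0=V=2\sum s_{\alpha\beta}\varphi_\alpha\otimes\varphi_\beta$, so $s=0$ as well. \epf

Taking $m=0$, we recover the known fact that the spectrum is simple for generic $g\in{\cal G}$.

\section{Cubature and Tight Frames}

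The following form of Sard's theorem will give the lower bounds.

\begin{lemma}\label{sard}
Let ${\cal U}\subseteq{\cal G}$ be open, let ${\cal Y}$ be a manifold of dimension less than $m$, and let
${\cal Z}\subseteq{\cal Y}$ be a countable union of compact sets. Suppose $\Psi:{\cal U}\times{\cal Y}\to\RR^m$ is
smooth, and that its differential in $g$ is surjective at each zero in ${\cal U}\times{\cal Z}$. Then the set of $g$
for which $\Psi(g,\cdot)$ has a zero in ${\cal Z}$ is meager.
\end{lemma}
\pf We may assume that ${\cal Z}$ is compact, so that the set in question is closed in ${\cal U}$. Let $g$ belong to
it. By compactness, there are $\sigma_1,\ldots,\sigma_k$ on whose span the differential is surjective at every zero in
$\{g\}\times{\cal Z}$. Restrict $\Psi$ to the metrics $\exp(2\sum t_j\sigma_j)g$. Its zeros with $t$ small and
$y\in{\cal Z}$ then lie in a submanifold of $\RR^k\times{\cal Y}$ of dimension $k+\dim{\cal Y}-m<k$. The projection of
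this submanifold to $\RR^k$ has measure zero. So the set has empty interior. \epf

\begin{theorem}\label{main1}
Let $\M$ be a closed connected manifold of dimension $n\geq2$, and let ${\cal G}$ be a conformal class of smooth
metrics on $\M$. For generic $g\in{\cal G}$ the spectrum is simple, and the following hold.
\begin{itemize}
\item[$(a)$] For every $D$, any formula $(\ref{cub})$, even with weights of arbitrary sign, has at least
$\lceil D/(n+1)\rceil$ nodes.
\item[$(b)$] For every $k$ there are arbitrarily large $D_0$ such that
\[ N_g(D)=\Big\lceil\frac D{n+1}\Big\rceil\qquad\mbox{for all }D\mbox{ with }D_0\leq D\leq D_0^k . \]
\end{itemize}
In particular, $(\ref{count})$ holds for a set of integers $D$ of upper logarithmic density one.
\end{theorem}
\pf For (a), fix $N$ and $D$ with $(n+1)N<D$. Let ${\cal Y}={\cal Z}$ consist of the $N$-tuples of distinct points
together with nonzero weights of sum $1$. Its dimension is $(n+1)N-1<D-1$. Near a metric with simple spectrum, put
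$\Psi=(\sum_iw_i\varphi_\alpha(x_i))_{1\leq\alpha<D}$. By Lemma \ref{values}, its differential in $g$ is surjective.
Countably many such neighborhoods cover the metrics with simple spectrum, so (a) follows from Lemma \ref{sard}.

For (b), write $m_D=\lceil D/(n+1)\rceil$. Consider the metrics for which there is an integer $D_0\geq k$ such that
$\tau_{D-1}<\tau_D$ and $N_g(D)\leq m_D$ whenever $D_0\leq D\leq D_0^k$. Let ${\cal O}_k$ be the interior of this set.
In view of (a), it suffices to show that each ${\cal O}_k$ is dense. So fix $k$ and $g$.

By (\ref{ball}), we may choose $\theta>(2^n\delta_n)^{-1}$ and $\eta>0$ with $\theta(1+\eta)^n<1/(n+1)$. Let $D_0$ be
large, and let $D_0\leq D\leq D_0^k$. The interval $(\tau_D,(1+\eta)^2\tau_D)$ contains $O(\tau_D^{n/2})$ eigenvalues.
So it contains a number $\lambda_D^2$ at distance at least $\lambda_D^{-n}$ from the spectrum. By Weyl's law,
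\[ D\leq\dim E(g,\lambda_D)\leq\big((1+\eta)^n+o(1)\big)D . \]
Let $L$ be the largest of the $\lambda_D$. Then each $\lambda_D\geq cL^{1/k}$, and there are $O(L^n)$ values of $D$.

Apply Lemma \ref{lattice} to each $\lambda_D$ in turn, with $Z$ the set of nodes already chosen, and with
$\delta=L^{-A}$ for a large fixed $A$. The rule obtained for $D$ has at most $m_D$ nodes. Add further nodes, each of
weight $e^{-L}$ and still $\delta$-separated from all the others, so as to obtain a rule $\nu_D$ with exactly $m_D$
nodes. The hypotheses of Proposition \ref{exact} hold. So, if $D_0$ is large, there is a metric as close to $g$ as we
please for which all these rules are exact. Now apply Proposition \ref{jets} in a small neighborhood of that metric,
with the map $\Psi$ of Proposition \ref{exact}, with $\lambda=L$, and with $X$ the set of all the nodes. We obtain a
metric $g_1$, close to $g$, such that each $\nu_D$ is exact on $E(g_1,\lambda_D)$ and (\ref{jetmap}) is surjective.

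Let $\varphi_0,\ldots,\varphi_p$ be eigenfunctions of $g_1$ in increasing order, where $p=\dim E(g_1,L)\geq D_0^k$.
For each $D$, let $J^D_\alpha\in\RR^{(n+1)m_D}$ list the values and differentials of $\varphi_\alpha$ at the nodes of
$\nu_D$. We may regard $\nu_D$ as a linear functional on this space. The vectors $J^D_1,\ldots,J^D_{D-1}$ lie in its
kernel, and $J^D_0$ does not. The kernel has dimension
\[ (n+1)m_D-1\geq D-1 . \]
So an arbitrarily small change, within the kernel, makes $J^D_1,\ldots,J^D_{D-1}$ linearly independent. Different
rules have no nodes in common, so we can make these changes for all $D$ at once. We also change the diagonal matrix $H$
slightly, so that it stays diagonal and its entries become strictly increasing.

Since (\ref{jetmap}) is surjective, the implicit function theorem gives a metric $g_2$, close to $g_1$, for which the
basis $\varphi_\alpha(g_2)$ has these altered data. Because $H$ is diagonal and increasing, this basis consists of the
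eigenfunctions of $g_2$, in order, and their eigenvalues are simple. Thus a multiple of $\nu_D$ satisfies (\ref{cub})
for $g_2$. Moreover, the vectors $J^D_0,\ldots,J^D_{D-1}$ for $g_2$ are linearly independent. They are the rows of the
Jacobian of the left side of (\ref{cub}) with respect to the weights and nodes, up to multiplication of some columns by
the positive numbers $w_i$. So this Jacobian has rank $D$. By the implicit function theorem, (\ref{cub}) has a solution
with $m_D$ nodes and positive weights for every metric near $g_2$. Only finitely many $D$ are involved, so
$g_2\in{\cal O}_k$. \epf

\begin{theorem}\label{main2}
Let $\M$ and ${\cal G}$ be as in Theorem \ref{main1}. For a dense set of $g\in{\cal G}$,
\[ \liminf_{D\to\infty}\frac{N_g(D)}D\leq\frac1{2^n\delta_n}<\frac1{n+1}, \]
where $D$ runs through the integers with $\tau_{D-1}<\tau_D$.
\end{theorem}
\pf Start from any $g_0\in{\cal G}$. We construct metrics $g_j$, numbers $\lambda_j\to\infty$, and rules $\nu_j$ with
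no nodes in common. They will have the property that, for $1\leq l\leq j$, the number $\lambda_l^2$ is not an
eigenvalue of $g_j$, and $\nu_l$ is exact on $E(g_j,\lambda_l)$.

Suppose this has been done up to $j-1$. At $g_{j-1}$, the existing rules satisfy (a), (b) and (d) of Proposition
\ref{exact} for all large $L$. They also satisfy (c) for some $r$, by unique continuation, since the spaces are fixed
and finite-dimensional. There are arbitrarily large $L$ with $L^2$ at distance at least $L^{-n}$ from the spectrum. For
such $L$, adjoin a rule $\nu_j$ from Lemma \ref{lattice}, with $\lambda_j=L$, with $\theta=(2^n\delta_n)^{-1}+1/j$, with
$\delta=L^{-3}$, and with $Z$ the set of old nodes. If $L$ is large, Proposition \ref{exact} gives the next metric
$g_j$, as close to $g_{j-1}$ as we wish.

Take the steps so small that the $g_j$ converge to a metric $g$ near $g_0$. We may also arrange that, for each $j$, the
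later metrics and their limit lie in a neighborhood of $g_j$ on which $\lambda_j^2$ is not an eigenvalue and
$\dim E(\cdot,\lambda_j)$ is constant. By continuity of the projections, $\nu_j$ is exact on $E(g,\lambda_j)$. It has
at most $((2^n\delta_n)^{-1}+1/j)\dim E(g,\lambda_j)$ nodes. The strict inequality in the statement is (\ref{ball}).
\epf

Finally we return to the frames.

\begin{theorem}\label{main3}
Let $\M$ and ${\cal G}$ be as in Theorem \ref{main1}. For generic $g\in{\cal G}$ the following holds, for every $a>1$
and every continuous $f$ with compact support in $(0,\infty)$. If the functions $(\ref{frame})$ form a tight frame for
$L_0^2(\M)$, then there are $c>0$ and $J$ such that
\[ \sum_{|i|\leq J}N_{j+i}\geq c\,a^{-2jn}\qquad\mbox{for all sufficiently negative }j. \]
Conversely, for every metric, if $\sum_j|f(a^{2j}s)|^2=1$ for all $s>0$, there is a tight frame of this form with
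$N_j\leq Ca^{-2jn}$.
\end{theorem}
\pf We first define the residual set. Fix integers $N,m\geq1$ and a set of $p$ positive indices $\alpha$, and put
$\eta=1/(100m)$. For distinct points $x_1,\ldots,x_N$, let $\Phi$ be the $N\times p$ matrix of the values
$\varphi_\alpha(x_k)$. Near a metric with simple spectrum, consider the equation between real symmetric matrices
\begin{equation}\label{parseval}
\operatorname{Re}\sum_{i=1}^mF_i^*\,\Phi^TW_i\Phi\,F_i=I .
\end{equation}
Here the $W_i$ are real diagonal $N\times N$ matrices, and the $F_i$ are complex diagonal $p\times p$ matrices.
Together with the points, they form a manifold ${\cal Y}$ of dimension $(n+m)N+2mp$. Let ${\cal Z}$ be the subset where
all $W_i\geq0$ and all $\|F_i-I\|\leq\eta$, in the operator norm.

At a solution in ${\cal Z}$, put $G_i=\Phi^TW_i\Phi\geq0$ and $G=\sum G_i$. Then $\|G-I\|\leq3\eta m\|G\|$. It follows
that $\|G_i\|\leq\|G\|\leq2$ and $\|G-I\|\leq6\eta m$. By Lemma \ref{values}, for any real symmetric matrix $Z$ there is
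a direction $\sigma$ with $\dot\Phi=\Phi Z$. In this direction the left side of (\ref{parseval}) has derivative
\[ \operatorname{Re}\sum_iF_i^*(ZG_i+G_iZ)F_i . \]
This differs from $2Z$ by at most $24\eta m\|Z\|\leq\|Z\|$. So the differential in $g$ is onto the symmetric matrices.
There are only countably many choices of $N$, $m$ and the index set. Hence, by Lemma \ref{sard}, for generic $g$ the
equation (\ref{parseval}) has a solution in ${\cal Z}$ only if
\begin{equation}\label{need}
(n+m)N+2mp\geq p(p+1)/2 .
\end{equation}

Now suppose that (\ref{frame}) is a tight frame for such a metric. After rescaling the weights, we may assume that the
frame bound is $1$. Then, for $\alpha,\beta\geq1$,
\begin{equation}\label{tight}
\sum_j\overline{f(a^{2j}\tau_\alpha)}\,f(a^{2j}\tau_\beta)\sum_kw_{j,k}\,\varphi_\alpha(x_{j,k})\varphi_\beta(x_{j,k})
=\delta_{\alpha\beta}.
\end{equation}
Choose $J$ such that $f(a^{2i}s)=0$ whenever $1\leq s\leq2$ and $|i|>J$, and put $m=2J+1$. By passing to subintervals
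finitely many times, we find a nondegenerate interval $I_0\subseteq[1,2]$ with the following property. For each $i$,
the function $s\mapsto f(a^{2i}s)$ either vanishes identically on $I_0$, or is a nonzero constant times a function
which is within $\eta$ of $1$ on $I_0$.

Given $j$, consider the indices $\alpha$ with $a^{2j}\tau_\alpha\in I_0$. By Weyl's law, their number $p$ is comparable
to $a^{-jn}$ as $j\to-\infty$. For these indices, only the levels $j+i$ with $|i|\leq J$ occur in (\ref{tight}). Let
$x_1,\ldots,x_N$ be the distinct points used at those levels. If we absorb the constants into the weights,
(\ref{tight}) gives a solution of (\ref{parseval}) in ${\cal Z}$. So (\ref{need}) holds, and $N\geq c\,a^{-2jn}$ for
sufficiently negative $j$.

For the converse, the constants and the products $\varphi_\alpha\varphi_\beta$ with
$a^{2j}\tau_\alpha,a^{2j}\tau_\beta\in\supp f$ span a space of dimension $O(a^{-2jn})$, whenever there are any such
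products. By Tchakaloff's theorem, a positive formula with that many nodes integrates this space exactly. With these
nodes and weights, (\ref{tight}) holds, so the frame is tight. \epf

\end{document}
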